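\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{innerassumption}{Assumption}
\newenvironment{assumption}[1]
{\renewcommand\theinnerassumption{#1}\innerassumption}{\endinnerassumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\f}{\mathrm{f}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\trace}{\mathsf{trace}}
\newcommand{\OP}{O_{\mathbb{P}}}
\newcommand{\oP}{o_{\mathbb{P}}}
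\newcommand{\tolaw}{\overset{\mathcal{L}}{\rightarrow}}
\renewcommand{\hat}{\widehat}
\allowdisplaybreaks

\title{A Short Proof of Consistency and Asymptotic Normality for\\ Method-of-Moments Estimators in GLMs under Proportional Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Liu and Mukherjee introduced moment estimators of the signal strength and of individual coefficients in a Generalized Linear Model (GLM) with known design covariance and dimension proportional to the sample size. Their main result is that these estimators are $\sqrt{n}$-Consistent and Asymptotically Normal (CAN) under Gaussian designs, and remain $\sqrt{n}$-consistent under sub-Gaussian designs with delocalized coefficients. We give a short, elementary proof of both assertions for the same estimators. Injectivity of the moment map follows from one monotonicity inequality. Centering the response leaves a single degenerate $U$-statistic, whose limit law we derive directly from one fourth-moment bound. The proof needs no global inverse function theorem and quotes no central limit theorem. It also gives the asymptotic variances in closed form. Two provisos are missing from the original statements; we supply them and show by example that they cannot be omitted.
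\end{abstract}

\section{Introduction}
\label{sec:intro}

When the number $p$ of covariates in a Generalized Linear Model (GLM) is comparable to the sample size $n$, a dense coefficient vector $\beta$ cannot be estimated consistently. A single coordinate $\beta_j$, or the signal strength $\beta^\top\Sigma\beta$, may still be estimable at the parametric rate. \citet{CLM}, henceforth CLM, showed how to do this when the design covariance $\Sigma$ is known: estimate a few low-degree moments by $U$-statistics, and invert a two-dimensional map determined by the link. Their Theorems 1 and 2 assert that the resulting estimators are $\sqrt{n}$-Consistent and Asymptotically Normal (CAN). These two theorems are the main result of that paper and the basis of its applications to observational studies.

The original proof is long. Identification goes through Hadamard's global inverse function theorem, which requires the moment map to be proper. Normality goes through a central limit theorem of \citet{BG} with seven hypotheses, which are checked by several pages of first- and second-order Gaussian integration by parts. The aim of this article is to remove both of these components.

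\subsection{Results Highlight}

We prove both theorems from textbook facts. The main points are the following.
\begin{enumerate}[label=(\arabic*)]
\item After taking one square root, the two identifying moments are the inner products of $\phi(\lambda+\sqrt{s}\,G)$ with $1$ and with $G$, where $\phi$ is the link and $G\sim\N(0,1)$. Monotonicity of $\phi$ then gives global injectivity at once (Lemma~\ref{lem:id}).

\item The three second-order $U$-statistics used by CLM combine into one, in which the response is centered. Its expansion has a single degenerate term, and the design mean cancels from its linear term (Lemma~\ref{lem:expand}).

\item A linear term plus this degenerate term is asymptotically normal as soon as one-dimensional projections of the summands have bounded fourth moments (Lemma~\ref{lem:clt}). One variance estimate, used twice, proves this. No conditional moment of the response beyond its mean is ever differentiated.

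\item The variances come out explicitly (Theorem~\ref{thm:clt}). After standardization, normality holds without any convergence assumption on the parameters.
\end{enumerate}

\subsection{Related Works}

We first place the result in the literature and then list the ideas that we borrow.

\subsubsection{Moment Estimators in High Dimensions}

\citet{Dicker} obtained CAN moment estimators of the signal strength in Gaussian linear models. \citet{KV} bounded the error of related $U$-statistics for more general responses, including logistic regression with centered Gaussian covariates. \citet{SUI} estimate the signal strength from moments of the response alone, and \citet{Bellec} obtains inference by adjusting regularized $M$-estimators. More recently, \citet{Lu} determined the minimax rate for a linear functional in linear models with unknown $\Sigma$ and $p>n$. For general links and unknown design mean, the only earlier proof of the theorems below that we know of is the one in CLM.

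\subsubsection{Sources of the Techniques}

The estimators, the moment equations and the Cauchy--Schwarz argument for the Jacobian are due to CLM. The use of Stein's identity in index models goes back to \citet{Brillinger}. The inequality that gives injectivity is the one behind uniqueness of the maximum likelihood estimator for canonical links \citep{Wedderburn} and behind the variational inequality approach of \citet{JN}; we apply it to a Gaussian model with two parameters. Writing a degenerate $U$-statistic as a martingale is classical \citep{Hall}, and was done for inner-product kernels by \citet{BS} and \citet{CQ}. Our characteristic function recursion is the usual proof of the martingale central limit theorem, in an easy case. For non-Gaussian designs we use Lindeberg's replacement method \citep{Chatterjee}, as CLM do, but we apply it to a single family of test functions. \citet{GW} bound a similar bias by Stein's method.

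\subsection*{Organization}

Section~\ref{sec:glm} states the model, three lemmas and the two theorems. Section~\ref{sec:discussion} discusses the scope of the argument. Appendices~\ref{app:prep}--\ref{app:can} contain the complete proof. Appendix~\ref{app:examples} contains counterexamples, which the proof does not use.

\subsection*{Notation}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_q$ for the $L_q(\mathbb{P})$-norm, and $\|\cdot\|_{\psi_2}$ for the sub-Gaussian norm. The $j$-th coordinate vector is $e_j$. A bar denotes an average over the sample, and
\[
\U_{n,2}[h(O_1,O_2)]\coloneqq\frac{1}{n(n-1)}\sum_{i\neq l}h(O_i,O_l).
\]
The constant $C$ does not depend on $n$ and may change from line to line. All bounds are meant for sufficiently large $n$.

\section{Inference in GLMs}
\label{sec:glm}

The data are $n$ independent copies of $(Y,X)\in\R\times\R^p$, where
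\begin{equation}
\label{GLM}\tag{$\mathsf{GLM}$}
\E[Y\mid X]=\phi(\beta^\top X),\qquad X=\mu+\Sigma^{1/2}Z,\qquad \E Z=0,\qquad \E ZZ^\top=I.
\end{equation}
The link $\phi$ and the matrix $\Sigma$ are known, while $\mu$ and $\beta$ are not. The targets are a coordinate $\beta_j$ and
\[
\theta=(\lambda,s)\coloneqq(\beta^\top\mu,\ \beta^\top\Sigma\beta),
\]
which CLM denote by $(\lambda_\beta,\gamma_\beta^2)$. The law of $(Y,X)$ and the index $j$ may depend on $n$. The functions $\phi,\sigma$ and the constant $M$ below do not. We keep the letters that CLM use for their assumptions. The first three are in force throughout.

\begin{assumption}{$\mathsf{D}$}\label{as:D}
The eigenvalues of $\Sigma$ lie in $[M^{-1},M]$, and $\|\mu\|\le M$.
\end{assumption}

\begin{assumption}{$\mathsf{L}$}\label{as:L}
The link $\phi$ is strictly monotone and has three derivatives. For each $\epsilon>0$ there is $C_\epsilon$ such that $|\phi^{(\ell)}(t)|\le C_\epsilon e^{\epsilon t^2}$ for all $t\in\R$ and $0\le\ell\le3$.
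\end{assumption}

\begin{assumption}{$\mathsf{C}$}\label{as:C}
$p/n\to\delta\in(0,\infty)$.
\end{assumption}

\begin{assumption}{$\mathsf{B}$}\label{as:B}
{\rm(1)} $\|\beta\|\le M$. {\rm(2)} $\|\beta\|\ge M^{-1}$.
\end{assumption}

\begin{assumption}{$\mathsf{V}$}\label{as:V}
{\rm(1)} $\|\E[Y^2\mid X]\|_2\le M$. {\rm(2)} $\|\E[Y^4\mid X]\|_2\le M$, and $\E[Y^2\mid X]=\sigma(\beta^\top X)$ for a continuous function $\sigma$.
\end{assumption}

\begin{assumption}{$\mathsf{G}$}\label{as:G}
$Z\sim\N_p(0,I)$.
\end{assumption}

\begin{assumption}{$\mathsf{U}$}\label{as:U}
The coordinates of $Z$ are independent with sub-Gaussian norms at most $M$, and $p\sum_{k=1}^p(\Sigma^{1/2}\beta)_k^4\le M$.
\end{assumption}

\begin{remark}
Each assumption is implied by its namesake in CLM. Their bound $|\phi^{(\ell)}(t)|\le e^{t^2f(t)}$ for $\ell=1,2,3$, with $f$ bounded and vanishing at infinity, gives ours, the case $\ell=0$ following by integration. They impose it almost everywhere. This makes no difference, since an everywhere differentiable function with locally integrable derivative is the integral of that derivative \citep[Theorem 7.21]{Rudin}. Their Assumption $\mathsf{U}$ makes the empirical law of the coordinates of $\sqrt{p}\,\Sigma^{1/2}\beta$ converge in 8-Wasserstein distance, so its fourth moment is bounded, which is our condition.
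\end{remark}

Replacing $(Y,\phi)$ by $(-Y,-\phi)$ changes neither the targets nor the estimators below, so we take $\phi$ increasing. We work in the whitened coordinates
\[
b\coloneqq\Sigma^{1/2}\beta,\qquad u\coloneqq\Sigma^{-1/2}\mu,\qquad a\coloneqq\Sigma^{-1/2}e_j,\qquad W\coloneqq\Sigma^{-1/2}X=u+Z.
\]
Thus $\lambda=b^\top u$, $s=\|b\|^2$, $\beta_j=a^\top b$ and $\beta^\top X=\lambda+b^\top Z$. Under Assumption~\ref{as:B}(1), the vectors $a,b,u$ have bounded norms. Also $\|a\|^2=(\Sigma^{-1})_{jj}\ge M^{-1}$.

\subsection{Results on identification and universality}

For $(\lambda,s)$ in the half-plane $\calH\coloneqq\R\times[0,\infty)$, let $T\coloneqq\lambda+\sqrt{s}\,G$ with $G\sim\N(0,1)$, and define
\[
\f_k\coloneqq\E\,\phi^{(k)}(T),\qquad
\Psi\coloneqq(\f_0,\ s\,\f_1^2),\qquad
\Delta\coloneqq\E[\phi'(T)]\,\E[G^2\phi'(T)]-\big(\E[G\phi'(T)]\big)^2 .
\]
These are functions on $\calH$. In statements about the data, a missing argument is the true $\theta$. The first lemma inverts $\Psi$, including along the boundary $s=0$.

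\begin{lemma}\label{lem:id}
\begin{enumerate}[label={\rm(\arabic*)}]
\item $\Psi$ is injective on $\calH$, and $\f_1$ is Lipschitz on bounded subsets of $\calH$.
\item Let $\theta_*\in\calH$ satisfy $\f_1(\theta_*)>0$. Then $\Delta(\theta_*)>0$, and there is an open ball $\calN$ centered at $\Psi(\theta_*)$ with $\calN\cap\calH\subset\Psi(\calH)$. On $\calN\cap\calH$, the inverse $\Psi^{-1}$ agrees with a $C^1$ map on $\calN$ that has bounded derivative. At a point $\Psi(\lambda,s)\in\calN$, the second coordinate of this map has gradient $(-2s\f_2,\,1)/\Delta$.
\end{enumerate}
\end{lemma}

To connect $\Psi$ with the data, put
\[
v\coloneqq\E[YZ],\qquad m_1\coloneqq\E Y,\qquad m_2\coloneqq\|v\|^2,\qquad m_3\coloneqq a^\top v.
\]

\begin{lemma}\label{lem:moments}
Let Assumption~\ref{as:B}{\rm(1)} hold. Under Assumption~\ref{as:G}, we have $m_1=\f_0$ and $v=\f_1b$, and hence
\begin{equation}\label{eq:moments}
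(m_1,m_2)=\Psi(\theta),\qquad m_3=\f_1\beta_j .
\end{equation}
Under Assumption~\ref{as:U}, these identities hold up to errors of Euclidean norm $O(n^{-1/2})$.
\end{lemma}

\subsection{Results on consistency and asymptotic normality}

The moment estimators of CLM are $\hat m_1\coloneqq\bar Y$ and
\begin{align}
\hat m_2&\coloneqq\U_{n,2}[Y_1Y_2W_1^\top W_2]-2\bar Y\,\U_{n,2}[Y_1W_1^\top W_2]+\bar Y^2\,\U_{n,2}[W_1^\top W_2]\notag\\
&\;=\U_{n,2}\big[(Y_1-\bar Y)(Y_2-\bar Y)\,W_1^\top W_2\big].\label{eq:m2}
\end{align}
With $\mathcal{R}_k$ the range of the $k$-th coordinate of $\Psi$, their estimators of the targets are
\begin{equation}\label{eq:est}
\hat\theta=(\hat\lambda,\hat s)\coloneqq\Psi^{-1}\big(\hat m_1\mathbf{1}\{\hat m_1\in\mathcal{R}_1\},\ \hat m_2\mathbf{1}\{\hat m_2\in\mathcal{R}_2\}\big),\qquad
\hat\beta_j\coloneqq\frac{\sum_{i}\big(Y_i-\f_0(\hat\theta)\big)a^\top W_i}{n\,\f_1(\hat\theta)} .
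\end{equation}
We shall see that these are well defined with probability tending to one; otherwise they may be given any value. The numerator of $\hat\beta_j$ leads to the sample covariance $\hat m_3\coloneqq n^{-1}\sum_i(Y_i-\bar Y)a^\top W_i$.

The next lemma describes all the randomness that matters, in terms of the centered variables
\[
R\coloneqq Y-m_1,\qquad \zeta\coloneqq RZ-v,\qquad \xi\coloneqq RW-v,\qquad Q\coloneqq\U_{n,2}[\xi_1^\top\xi_2].
\]

\begin{lemma}\label{lem:expand}
Under Assumptions~\ref{as:B}{\rm(1)}, \ref{as:V}{\rm(1)}, and either \ref{as:G} or \ref{as:U},
\begin{equation}\label{eq:expand}
\hat m_1-m_1=\bar R,\qquad
\hat m_2-m_2=2v^\top\bar\zeta+Q+\OP(n^{-1}),\qquad
\hat m_3-m_3=a^\top\bar\zeta+\OP(n^{-1}),
\end{equation}
and each of these three differences is $\OP(n^{-1/2})$.
\end{lemma}

Lemmas~\ref{lem:id}--\ref{lem:expand} combine to give Theorem 1 of CLM.

\begin{theorem}\label{thm:rate}
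In Model~\ref{GLM}, let Assumptions~\ref{as:B}{\rm(1)}, \ref{as:V}{\rm(1)}, and either \ref{as:G} or \ref{as:U} hold. If $\phi'(0)=0$, let Assumption~\ref{as:B}{\rm(2)} hold as well. Then
\[
\sqrt{n}(\hat\lambda-\lambda)=\OP(1),\qquad \sqrt{n}(\hat s-s)=\OP(1),\qquad \sqrt{n}(\hat\beta_j-\beta_j)=\OP(1).
\]
\end{theorem}

\begin{remark}
The clause about $\phi'(0)=0$ is vacuous for the linear, logistic, probit and log-linear models. It does not appear in CLM, but without it the theorem is false (Example~\ref{ex:flat}). When $\phi'(0)\ne0$, the cases $\beta=0$ and $\beta\to0$ are covered.
\end{remark}

For the limit laws, let $g\coloneqq\f_1b^\top\zeta-s\f_2R$ and
\[
\tau^2\coloneqq\var(Y),\qquad
\rho^2\coloneqq\E g^2=\var\big[(Y-m_1)\{\f_1\cdot(\beta^\top X-\lambda)-s\f_2\}\big].
\]
The variances are
\begin{align}
\nu_n^2&\coloneqq\frac{4\rho^2+2\delta\tau^4}{\Delta^2},\label{eq:nu}\\
\nu_{j,n}^2&\coloneqq\frac{\tau^2}{\f_1^2}\Big((\Sigma^{-1})_{jj}-\frac{\beta_j^2}{s}\Big)
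+\frac{\beta_j^2}{s^2}\bigg\{\frac{\rho^2}{\Delta^2}+\frac{\delta\tau^4}{2}\Big(\frac1\Delta-\frac1{\f_1^2}\Big)^2\bigg\}.\label{eq:nuj}
\end{align}

\begin{theorem}\label{thm:clt}
In Model~\ref{GLM}, let Assumptions~\ref{as:G}, \ref{as:B} and \ref{as:V} hold.
\begin{enumerate}[label={\rm(\arabic*)}]
\item The sequences $\nu_n^2$ and $\nu_{j,n}^2$ are bounded away from $0$ and $\infty$, and
\[
\frac{\sqrt{n}(\hat s-s)}{\nu_n}\tolaw\N(0,1),\qquad
\frac{\sqrt{n}(\hat\beta_j-\beta_j)}{\nu_{j,n}}\tolaw\N(0,1).
\]
\item If $(\lambda,s)$ converges, then $\sqrt{n}(\hat s-s)\tolaw\N(0,\nu^2)$ for a constant $\nu^2>0$. If $\beta_j$ and $(\Sigma^{-1})_{jj}$ converge too, then $\sqrt{n}(\hat\beta_j-\beta_j)\tolaw\N(0,\nu_j^2)$ for a constant $\nu_j^2>0$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:compare}
Theorem 2 of CLM states the conclusions of part (2) under the hypothesis that $x^\top\Sigma^ky$ converges for $x,y\in\{\mu,\beta\}$ and $k\in\{-1,1,2,3\}$. This list omits $\lambda=\mu^\top\beta$, whose convergence their proof does require, and it omits the quantities that depend on $j$. Under that hypothesis alone the variances can oscillate (Example~\ref{ex:osc}). Part (1) has no convergence hypothesis. It shows that each rescaled error has a nondegenerate normal limit \emph{if and only if} the corresponding variance, \eqref{eq:nu} or \eqref{eq:nuj}, converges. Theorem~\ref{thm:clt} therefore gives the conclusion of CLM for every sequence of models satisfying their assumptions for which that conclusion is true.
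\end{remark}

\section{Discussion}
\label{sec:discussion}

\subsection{Non-Gaussian Designs}

CLM state the approximation in Lemma~\ref{lem:moments} with error $O(n^{-3/4})$. That rate fails for skewed covariates, and $O(n^{-1/2})$ is sharp (Example~\ref{ex:skew}). The weaker rate is enough for Theorem~\ref{thm:rate}. The bias of the moment equations can thus be of the same order as the sampling error. An extension of Theorem~\ref{thm:clt} to such designs would have to account for this bias, although Lemma~\ref{lem:clt} itself does not use Gaussianity.

\subsection{Other Estimands}

CLM also treat a variant of \eqref{eq:est} for designs known to be centered, the case of unknown $\Sigma$, and three functionals from observational studies. Those results concern other estimators and are not reproved here.

\begin{thebibliography}{99}

\bibitem[Bai and Saranadasa(1996)]{BS}
Z. Bai and H. Saranadasa. Effect of high dimension: by an example of a two sample problem. \emph{Statistica Sinica}, 6:311--329, 1996.

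\bibitem[Bellec(2025)]{Bellec}
P. C. Bellec. Observable adjustments in single-index models for regularized M-estimators with bounded $p/n$. \emph{Annals of Statistics}, 53, 2025.

\bibitem[Bhattacharya and Ghosh(1992)]{BG}
R. N. Bhattacharya and J. K. Ghosh. A class of $U$-statistics and asymptotic normality of the number of $k$-clusters. \emph{Journal of Multivariate Analysis}, 43:300--330, 1992.

\bibitem[Brillinger(1983)]{Brillinger}
D. R. Brillinger. A generalized linear model with ``Gaussian'' regressor variables. In \emph{A Festschrift for Erich L. Lehmann}, pages 97--114. Wadsworth, 1983.

\bibitem[Chatterjee(2006)]{Chatterjee}
S. Chatterjee. A generalization of the Lindeberg principle. \emph{Annals of Probability}, 34:2061--2076, 2006.

\bibitem[Chen and Qin(2010)]{CQ}
S. X. Chen and Y.-L. Qin. A two-sample test for high-dimensional data with applications to gene-set testing. \emph{Annals of Statistics}, 38:808--835, 2010.

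\bibitem[Chen, Liu and Mukherjee(2024)]{CLM}
X. Chen, L. Liu and R. Mukherjee. Method-of-moments inference for GLMs and doubly robust functionals under proportional asymptotics. arXiv:2408.06103, 2024.

\bibitem[Dicker(2014)]{Dicker}
L. H. Dicker. Variance estimation in high-dimensional linear models. \emph{Biometrika}, 101:269--284, 2014.

\bibitem[Goldstein and Wei(2016)]{GW}
L. Goldstein and X. Wei. Non-Gaussian observations in nonlinear compressed sensing via Stein discrepancies. arXiv:1609.08512, 2016.

\bibitem[Hall(1984)]{Hall}
P. Hall. Central limit theorem for integrated square error of multivariate nonparametric density estimators. \emph{Journal of Multivariate Analysis}, 14:1--16, 1984.

\bibitem[Juditsky and Nemirovski(2019)]{JN}
A. Juditsky and A. Nemirovski. Signal recovery by stochastic optimization. arXiv:1903.07349, 2019.

\bibitem[Kong and Valiant(2018)]{KV}
W. Kong and G. Valiant. Estimating learnability in the sublinear data regime. arXiv:1805.01626, 2018.

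\bibitem[Lu(2026)]{Lu}
J. Lu. Optimal linear functional estimation for proportionally high-dimensional linear models. arXiv:2610.06875, 2026.

\bibitem[Rudin(1987)]{Rudin}
W. Rudin. \emph{Real and Complex Analysis}, third edition. McGraw-Hill, 1987.

\bibitem[Sawaya et~al.(2023)]{SUI}
K. Sawaya, Y. Uematsu and M. Imaizumi. Moment-based adjustments of statistical inference in high-dimensional generalized linear models. arXiv:2305.17731, 2023.

\bibitem[Vershynin(2018)]{Vershynin}
R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem[Wedderburn(1976)]{Wedderburn}
R. W. M. Wedderburn. On the existence and uniqueness of the maximum likelihood estimates for certain generalized linear models. \emph{Biometrika}, 63:27--32, 1976.

\end{thebibliography}

\appendix

\section{Preparatory Results}
\label{app:prep}

We use three standard facts.

\paragraph{Stein's identity.} If $h$ is locally Lipschitz and $\E|h'(G)|<\infty$, then $\E[Gh(G)]=\E h'(G)$.

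\paragraph{Sub-Gaussian sums.} If $V\in\R^p$ has independent centered coordinates with uniformly bounded sub-Gaussian norms, then $\|x^\top V\|_{\psi_2}\le C\|x\|$ for all $x$ \citep[Proposition 2.6.1]{Vershynin}. Take $\epsilon$ small in Assumption~\ref{as:L}. For each fixed $q$ and bounded $|\lambda|,\|b\|$, we obtain
\begin{equation}\label{eq:subg}
\|x^\top V\|_q\le C\|x\|,\qquad \|\phi^{(\ell)}(\lambda+b^\top V)\|_q\le C\quad(0\le\ell\le3).
\end{equation}

\paragraph{Inner-product $U$-statistics.} Let $(A_i,B_i)$ be i.i.d.\ pairs of vectors in $\R^p$ with $\|x^\top A\|_2+\|x^\top B\|_2\le C\|x\|$ for all $x$. Then $\E A$ and $\E B$ have bounded norms. Write $A'=A-\E A$ and $B'=B-\E B$. For $i\ne l$, conditioning on $B_l'$ gives $\E(A_i'^\top B_l')^2\le C\,\E\|B'\|^2\le Cp$. Terms indexed by different unordered pairs $\{i,l\}$ are uncorrelated, so
\begin{equation}\label{eq:offdiag}
\E\Big(\sum_{i,l\le k,\ i\ne l}A_i'^\top B_l'\Big)^2\le Ck^2p .
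\end{equation}
Since $p=O(n)$, each term on the right of the identity
\begin{equation}\label{eq:hoeffding}
\U_{n,2}[A_1^\top B_2]-(\E A)^\top\E B=(\E B)^\top\bar A'+(\E A)^\top\bar B'+\U_{n,2}[A_1'^\top B_2']
\end{equation}
is $\OP(n^{-1/2})$.

\section{Proof Related to Identification}
\label{app:id}

\begin{proof}[Proof of Lemma~\ref{lem:id}]
(1) By Stein's identity, $\E[G\phi(T)]=\sqrt{s}\,\f_1\ge0$. Thus $\Psi$ determines both $\E\phi(T)$ and $\E[G\phi(T)]$. Suppose two points of $\calH$ have the same image, and let $T,\widetilde T$ be the corresponding variables, built from the same $G$. Then $\phi(T)-\phi(\widetilde T)$ is orthogonal to $1$ and to $G$, so
\[
\E\big[(\phi(T)-\phi(\widetilde T))(T-\widetilde T)\big]=0 .
\]
As $\phi$ is strictly increasing, $T=\widetilde T$ almost surely, and the two points coincide.

By Assumption~\ref{as:L} and dominated convergence, $\f_0,\f_1,\f_2$ and $\E[G^k\phi'(T)]$, $k\le2$, are continuous on $\calH$, and $\f_3$ is locally bounded. For $s>0$ and $k=0,1$, differentiation under the expectation and Stein's identity give
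\[
\partial_\lambda\f_k=\f_{k+1},\qquad \partial_s\f_k=\frac{\E[G\phi^{(k+1)}(T)]}{2\sqrt{s}}=\frac{\f_{k+2}}2 .
\]
In particular, $\f_1$ is Lipschitz on bounded sets.

(2) Stein's identity also gives $\E[G\phi'(T)]=\sqrt{s}\,\f_2$ and $\E[G^2\phi'(T)]=\f_1+s\f_3$. Hence
\begin{equation}\label{eq:jac}
\nabla\Psi=\begin{pmatrix}\f_1&\f_2/2\\ 2s\f_1\f_2&\f_1\E[G^2\phi'(T)]\end{pmatrix},\qquad \det\nabla\Psi=\f_1\Delta .
\end{equation}
The entries are continuous on $\calH$, so $\Psi$ is $C^1$ up to the boundary. At $\theta_*$, the ratio $\Delta/\f_1^2$ is the variance of $G$ after reweighting by $\phi'(T)/\f_1$. The reweighted law has a density, so $\Delta(\theta_*)>0$.

Extend $\Psi$ to a $C^1$ map on $\R^2$ by setting $\Psi(\lambda,s)\coloneqq2\Psi(\lambda,0)-\Psi(\lambda,-s)$ for $s<0$. Its second coordinate is $s\,\f_1^2(\lambda,|s|)$, which has the sign of $s$ near $\theta_*$. The ordinary inverse function theorem provides a $C^1$ local inverse, with bounded derivative, on a small ball $\calN$ around $\Psi(\theta_*)$. By the sign property, this local inverse maps $\calN\cap\calH$ into $\calH$. By part (1), it equals $\Psi^{-1}$ there. The stated gradient is the second row of the inverse of \eqref{eq:jac}.
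\end{proof}

\section{Proof Related to Universality}
\label{app:univ}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
Under Assumption~\ref{as:G}, $\lambda+b^\top Z$ has the law of $T$. Hence $m_1=\f_0$, and Stein's identity in each coordinate gives $v=\f_1b$.

Now let Assumption~\ref{as:U} hold. In this proof, subscripts denote coordinates. Let $\widetilde Z\sim\N_p(0,I)$ be independent of $Z$. For $|c|\le1$ and $\|x\|\le1$, put $h(z)\coloneqq(c+x^\top z)\phi(\lambda+b^\top z)$. Write $V_k(t)\coloneqq(Z_1,\dots,Z_{k-1},t,\widetilde Z_{k+1},\dots,\widetilde Z_p)$. By the Gaussian case,
\[
c(m_1-\f_0)+x^\top(v-\f_1b)=\E h(Z)-\E h(\widetilde Z)=\sum_{k=1}^p\E\big[h(V_k(Z_k))-h(V_k(\widetilde Z_k))\big].
\]
Expand $h(V_k(t))$ about $t=0$. The terms of order at most two cancel in expectation, because $Z_k$ and $\widetilde Z_k$ are independent of $V_k(0)$ and have the same first two moments. The remainders are
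\[
\frac12\int_0^1(1-r)^2\,\E\big[w^3\,\partial_k^3h(V_k(rw))\big]\,\mathrm{d}r,\qquad w\in\{Z_k,\widetilde Z_k\},
\]
where
\[
\partial_k^3h(z)=3x_kb_k^2\,\phi''(\lambda+b^\top z)+b_k^3\,(c+x^\top z)\,\phi'''(\lambda+b^\top z).
\]
By H\"older's inequality and \eqref{eq:subg} for the vector $V_k(rw)$, each remainder is at most $C(|x_k|+|b_k|)b_k^2$ in absolute value. By Cauchy--Schwarz, their sum is at most $C(\sum_kb_k^4)^{1/2}\le Cn^{-1/2}$. Taking the supremum over $c$ and $x$ gives $|m_1-\f_0|+\|v-\f_1b\|\le Cn^{-1/2}$. The approximate form of \eqref{eq:moments} follows because $\|a\|$ and $\|\f_1b\|$ are bounded.
\end{proof}

\section{Proofs Related to CAN}
\label{app:can}

\subsection{Expansion of the moment estimators}

\begin{proof}[Proof of Lemma~\ref{lem:expand}]
Take $k=2$ under Assumption~\ref{as:V}(1), or $k=4$ under Assumption~\ref{as:V}(2). Conditioning on $X$ and using \eqref{eq:subg},
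\[
\E(R\,x^\top W)^k\le\|\E[R^k\mid X]\|_2\,\|x^\top W\|_{2k}^k\le C\|x\|^k .
\]
The same bound holds with $Z$ in place of $W$. Since $\E[RW]=\E[RZ]=v$, we get
\begin{equation}\label{eq:proj}
\|v\|+\|R\|_k\le C,\qquad \|x^\top\xi\|_k+\|x^\top\zeta\|_k\le C\|x\|\quad\text{for all }x.
\end{equation}
Only $k=2$ is needed for the present lemma. Substituting $Y_i-\bar Y=R_i-\bar R$ in \eqref{eq:m2} gives
\[
\hat m_2=\U_{n,2}[R_1R_2W_1^\top W_2]-2\bar R\,\U_{n,2}[R_1W_1^\top W_2]+\bar R^2\,\U_{n,2}[W_1^\top W_2].
\]
By \eqref{eq:hoeffding}, the three $U$-statistics equal $m_2+2v^\top\bar\xi+Q$, $v^\top u+\OP(n^{-1/2})$ and $\OP(1)$, respectively. Since $\bar R=\OP(n^{-1/2})$ and $\bar\xi-\bar Ru=\bar\zeta$, the expansion of $\hat m_2$ follows.

The weights $R_i-\bar R$ sum to zero, so $W_i$ may be replaced by $Z_i$ in $\hat m_3$. This gives $\hat m_3=m_3+a^\top\bar\zeta-\bar R\,a^\top\bar Z$, and the last term is $\OP(n^{-1})$. The final assertion follows from \eqref{eq:proj} and \eqref{eq:offdiag}.
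\end{proof}

\subsection{Rates of convergence}

Tightness, convergence in law to a given limit, and boundedness away from $0$ and $\infty$ each hold as soon as every subsequence has a further subsequence along which they hold. Since $\theta$ is bounded, in proving both theorems we may and do assume that $\theta\to\theta_*=(\lambda_*,s_*)$.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
We first check that $\f_1(\theta_*)>0$. If $s_*>0$, this holds because $\phi'$ is continuous, nonnegative and not identically zero. If $s_*=0$, then $\lambda_*=0$ since $|\lambda|\le\|u\|\sqrt{s}$. Moreover Assumption~\ref{as:B}(2) fails, so $\f_1(\theta_*)=\phi'(0)>0$ by hypothesis. Let $\calN$ be the ball in Lemma~\ref{lem:id}.

By Lemmas~\ref{lem:moments} and \ref{lem:expand}, $(\hat m_1,\hat m_2)=\Psi(\theta)+\OP(n^{-1/2})$. The same is true of $\hat m^+\coloneqq(\hat m_1,\max\{\hat m_2,0\})$, because $s\f_1^2\ge0$. Thus, with probability tending to one, $\hat m^+\in\calN\cap\calH\subset\Psi(\calH)$. On this event the argument of $\Psi^{-1}$ in \eqref{eq:est} is exactly $\hat m^+$. As $\Psi^{-1}$ is Lipschitz on $\calN\cap\calH$, we obtain $\hat\theta-\theta=\OP(n^{-1/2})$.

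On the same event $\f_0(\hat\theta)=\bar Y$. Lemmas~\ref{lem:id}--\ref{lem:expand} therefore give
\[
\hat\beta_j=\frac{\hat m_3}{\f_1(\hat\theta)}=\frac{\f_1\beta_j+\OP(n^{-1/2})}{\f_1+\OP(n^{-1/2})}=\beta_j+\OP(n^{-1/2}).\qedhere
\]
\end{proof}

\subsection{A general result for limiting distributions}

\begin{lemma}\label{lem:clt}
For each $n$, let $(h_i,\xi_i)_{i\le n}$ be i.i.d.\ centered vectors in $\R\times\R^p$, with $p=O(n)$, and let $c=c_n$ be a real number. Suppose that $|c|+\|h\|_4\le C$ and $\|x^\top\xi\|_4\le C\|x\|$ for all $x$. Put $\Gamma\coloneqq\E\xi\xi^\top$, and suppose that
\[
\omega_n^2\coloneqq\E h^2+\frac{2c^2\,\trace(\Gamma^2)}{n-1}
\]
is bounded away from zero. Then $\sqrt{n}\,\big(\bar h+c\,\U_{n,2}[\xi_1^\top\xi_2]\big)/\omega_n\tolaw\N(0,1)$.
\end{lemma}

\begin{proof}
Dividing $h$ and $c$ by $\omega_n$, we may assume $\omega_n=1$. The statistic equals $\sum_{k=1}^nD_k$, where
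\[
D_k\coloneqq\frac{\eta_k^\top S_k}{\sqrt{n}},\qquad \eta_k\coloneqq(h_k,\xi_k),\qquad S_k\coloneqq\Big(1,\ \frac{2c}{n-1}\sum_{i<k}\xi_i\Big).
\]
The $D_k$ are martingale differences for the filtration $\calF_k$ generated by $\eta_1,\dots,\eta_k$. Their variances $d_k$ satisfy $nd_k=\E h^2+4c^2(k-1)\trace(\Gamma^2)/(n-1)^2$, so $\sum_kd_k=1$.

We claim that, for any deterministic symmetric matrix $K$ of bounded norm, uniformly in $k\le n$,
\begin{equation}\label{eq:key}
\E[S_k^\top KS_k]=O(1),\qquad \var(S_k^\top KS_k)=O(n^{-1}).
\end{equation}
Indeed, for a deterministic vector $w$ and matrix $L$ of bounded norms,
\[
S_k^\top KS_k=K_{11}+\frac1n\sum_{i<k}w^\top\xi_i+\frac1{n^2}\sum_{i<k}\xi_i^\top L\xi_i+\frac1{n^2}\sum_{i,l<k,\ i\ne l}\xi_i^\top L\xi_l .
\]
The coordinates of $\xi$ have bounded fourth moments, so $\E\|\xi\|^4\le Cp^2$. The mean is therefore $O(1+p/n)$. The three random terms have variances $O(1/n)$, $O(p^2/n^3)$ and, by \eqref{eq:offdiag}, $O(p/n^2)$. This proves \eqref{eq:key}.

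Taking $K=I$ gives $\E\|S_k\|^4\le C$, and so $\E|D_k|^3\le Cn^{-3/2}\E\|S_k\|^3\le Cn^{-3/2}$. Taking $K=\E\eta\eta^\top$ shows that $\E[D_k^2\mid\calF_{k-1}]=S_k^\top KS_k/n$ has mean $d_k=O(1/n)$ and standard deviation $O(n^{-3/2})$. For fixed $t\in\R$, Taylor's formula now yields
\[
\E\Big|\E[e^{\ii tD_k}\mid\calF_{k-1}]-e^{-t^2d_k/2}\Big|
\le\frac{t^2}{2}\,\E\big|\E[D_k^2\mid\calF_{k-1}]-d_k\big|+\frac{|t|^3}{6}\,\E|D_k|^3+\frac{t^4d_k^2}{8}\le Cn^{-3/2}.
\]
Hence $\chi_k\coloneqq\E e^{\ii t(D_1+\dots+D_k)}$ satisfies $|\chi_k-e^{-t^2d_k/2}\chi_{k-1}|\le Cn^{-3/2}$. Iterating from $\chi_0=1$ gives $|\chi_n-e^{-t^2/2}|\le Cn^{-1/2}$, and L\'evy's continuity theorem completes the proof.
\end{proof}

\subsection{Linear and quadratic forms of GLMs}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Here $s_*>0$, so $s$, $\f_1$ and $\Delta$ have positive limits. By Lemma~\ref{lem:moments}, $v=\f_1b$, $m_2=s\f_1^2$ and $m_3=\f_1\beta_j$.

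\medskip\noindent\emph{Step 1: linearization.}
By the proof of Theorem~\ref{thm:rate}, with probability tending to one we have $\hat m_2>0$ and $\Psi(\hat\theta)=(\hat m_1,\hat m_2)$. Lemma~\ref{lem:id}(2) and \eqref{eq:expand} then give
\begin{equation}\label{eq:lin-s}
\hat s-s=\frac{(\hat m_2-m_2)-2s\f_2\bar R}{\Delta}+\oP(n^{-1/2})=\frac{2\bar g+Q}{\Delta}+\oP(n^{-1/2}).
\end{equation}
On the same event $\f_1(\hat\theta)=\sqrt{\hat m_2/\hat s}$, so $\hat\beta_j=\hat m_3\sqrt{\hat s/\hat m_2}$. Let $a_\perp\coloneqq a-\beta_jb/s$ be the component of $a$ orthogonal to $b$. A first-order expansion, followed by \eqref{eq:expand} and \eqref{eq:lin-s}, gives
\begin{align}
\hat\beta_j-\beta_j&=\frac{\hat m_3-m_3}{\f_1}+\frac{\beta_j}{2s}\Big(\hat s-s-\frac{\hat m_2-m_2}{\f_1^2}\Big)+\oP(n^{-1/2})\notag\\
&=\frac{a_\perp^\top\bar\zeta}{\f_1}+\frac{\beta_j\bar g}{s\Delta}+\frac{\beta_j}{2s}\Big(\frac1\Delta-\frac1{\f_1^2}\Big)Q+\oP(n^{-1/2}).\label{eq:lin-b}
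\end{align}
The main terms of \eqref{eq:lin-s} and \eqref{eq:lin-b} both have the form $\bar h+cQ$. They satisfy the moment conditions of Lemma~\ref{lem:clt}, by \eqref{eq:proj} with $k=4$.

\medskip\noindent\emph{Step 2: the variances.}
By Assumption~\ref{as:V}(2), $\E[R^2\mid X]$ is a function of $b^\top Z$. Let $x$ be a unit vector orthogonal to $b$ and $u$. Then $x^\top\xi=R\,x^\top Z$, and $x^\top Z$ is independent of $(b^\top Z,\ W-xx^\top Z)$. Therefore
\[
\Gamma x=\E[R^2(x^\top Z)W]=\tau^2x .
\]
So at least $p-2$ eigenvalues of $\Gamma$ equal $\tau^2$, and the others are bounded by \eqref{eq:proj}. It follows that $\trace(\Gamma^2)/(n-1)=\delta\tau^4+o(1)$.

Similarly, $a_\perp^\top\zeta=R\,a_\perp^\top Z$ and $a_\perp^\top Z$ is independent of $b^\top Z$, so
\[
\E(a_\perp^\top\zeta)^2=\tau^2\|a_\perp\|^2,\qquad
\E[g\,a_\perp^\top\zeta]=\E\big[R^2(\f_1b^\top Z-s\f_2)\,a_\perp^\top Z\big]=0 .
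\]
Since $\|a_\perp\|^2=(\Sigma^{-1})_{jj}-\beta_j^2/s$, the quantity $\omega_n^2$ of Lemma~\ref{lem:clt} equals $\nu_n^2+o(1)$ for \eqref{eq:lin-s} and $\nu_{j,n}^2+o(1)$ for \eqref{eq:lin-b}. Both are bounded above.

\medskip\noindent\emph{Step 3: nondegeneracy.}
Cauchy--Schwarz gives $\tau^2\ge(\E[R\,b^\top Z])^2/s=s\f_1^2$. Conditioning on $X$ gives
\[
\rho^2\ge\var\big[(\phi(\lambda+\sqrt{s}\,G)-\f_0)(\f_1\sqrt{s}\,G-s\f_2)\big].
\]
By dominated convergence, the right side tends to its value at $\theta_*$. There the bracket is a continuous function of $G$ with one or two zeros. It is not constant, so its variance is positive. Thus $\tau^2$ and $\rho^2$ are bounded away from zero, and so is $\nu_n^2$. Moreover,
\[
\nu_{j,n}^2\ge C^{-1}\big(\|a_\perp\|^2+\beta_j^2/s\big)=C^{-1}\|a\|^2\ge(CM)^{-1}.
\]
Lemma~\ref{lem:clt} and Slutsky's lemma now prove part (1).

\medskip
For part (2), it suffices by \eqref{eq:nu} and \eqref{eq:nuj} to show that $\tau^2$ and $\rho^2$ converge when $\theta$ does. They are polynomials in $\sqrt{s},\f_0,\f_1,\f_2$ and in $\E[G^k\phi(T)]$ and $\E[G^k\sigma(T)]$ for $k\le2$. These integrands converge pointwise by continuity. They are bounded in $L_{3/2}$ by \eqref{eq:subg}, Assumption~\ref{as:V}(1) and H\"older's inequality, so their expectations converge.
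\end{proof}

\section{Counterexamples}
\label{app:examples}

Each example satisfies the hypotheses of the corresponding statement in CLM.

\begin{example}[A flat link with no signal]\label{ex:flat}
Let $\phi(t)=t^3$, $\beta=0$ and $X\sim\N_p(0,I)$, and let $Y\sim\N(0,1)$ be independent of $X$. Then
\[
\Psi(\lambda,s)=\big(\lambda^3+3\lambda s,\ 9s(\lambda^2+s)^2\big).
\]
This map sends $\calH$ onto $\calH$. Indeed, fixing the first coordinate determines $\lambda$ as a continuous function of $s$, along which the second coordinate runs from $0$ to $\infty$. Hence $\hat\lambda^3+3\hat\lambda\hat s=\bar Y$ always. If $\hat\theta$ were $\OP(n^{-1/2})$, then $\bar Y$ would be $\OP(n^{-1})$, which is false.
\end{example}

\begin{example}[Oscillating variances]\label{ex:osc}
Let the design be Gaussian, $\phi(t)=t$, and $Y=(1+\varepsilon)\beta^\top X$ with $\varepsilon\sim\N(0,1)$ independent of $X$. Then $\f_1=\Delta=1$, $\tau^2=2s+\lambda^2$ and $\rho^2=s(5s+\lambda^2)$. For $w\in(0,\infty)^5$ and $d\in\{1,2\}$, take
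\[
\Sigma=\mathrm{diag}(1,2,3,4,5,d,1,\dots,1),\qquad \mu=\beta=(\sqrt{w_1},\dots,\sqrt{w_5},0,\dots,0)^\top .
\]
The inner products in Remark~\ref{rem:compare} are $\sum_lw_ll^k$ for $k\in\{-1,1,2,3\}$, while $\lambda=\sum_lw_l$. The matrix $(l^k)_{1\le l\le5,\,-1\le k\le3}$ is invertible. So there are two positive vectors $w$ that share these four sums, including $s$, but have different $\lambda$. Alternating between them as $n$ grows makes $\nu_n^2$ oscillate. Keeping $w$ fixed and alternating $d$ makes $\nu_{6,n}^2=\tau^2/d$ oscillate. By Theorem~\ref{thm:clt}(1), the corresponding rescaled errors have no limit law.
\end{example}

\begin{example}[Skewed covariates]\label{ex:skew}
Let $\phi(t)=t+t^3$, $\Sigma=I$, $\mu=0$, $\beta=p^{-1/2}(1,\dots,1)^\top$ and $Y=\phi(\beta^\top X)$. Let the coordinates of $Z$ be i.i.d., bounded and standardized, with third moment $\kappa\ne0$. Then $\f_0=0$, whereas $m_1=\kappa p^{-1/2}$.
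\end{example}

\end{document}
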